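# A short symmetry proof of the Abramson–Pitman theorem on concave majorants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cut the increments of an exchangeable random walk into blocks whose lengths are the cycle lengths of a uniform permutation. Rotate each block to lie below its chord, and sort the blocks by slope, making all choices uniformly. Abramson and Pitman proved that this preserves the law of the walk, even when different sets of increments have the same mean. We give a one-page, self-contained proof of the full theorem, in which a symmetry replaces their enumeration.

## 1. The theorem

Consider a finite alphabet in which every letter has a real *weight*. The *walk* of a word is the sequence of partial sums of its weights, starting at 0. The *slope* of a nonempty word is the mean of its weights. A word is *low* if no nonempty prefix has a larger slope than the whole word, that is, if its walk stays weakly below its chord.

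Write a permutation of the alphabet in cycle notation, including fixed points, so that

* every cycle is a low word, and
* the slopes of the cycles are non-increasing from left to right.

Erasing the brackets leaves an ordering of the alphabet, which we call a *reading* of the permutation. Readings always exist: to make a cycle low, subtract its slope from each weight and start just after a maximum of the resulting walk. A *random reading* is one chosen uniformly from the set of readings.

**Theorem** (Abramson and Pitman [1, Theorem 1]). *Let $X=(X_1,\dots,X_n)$ be any exchangeable vector of real random variables. Let $L=(L_1\ge\dots\ge L_K)$ be independent of $X$ and distributed as the cycle lengths of a uniform permutation of $[n]=\{1,\dots,n\}$. Give the letter $i$ the weight $X_i$. Given $(X,L)$, let $\rho_1\cdots\rho_n$ be a random reading of*
$$c_L=(1,\dots,L_1)(L_1+1,\dots,L_1+L_2)\cdots(n-L_K+1,\dots,n).$$
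*Then*
$$(X_{\rho_1},\dots,X_{\rho_n})\overset{d}{=}(X_1,\dots,X_n).$$
*Equivalently, the rearranged walk has the law of the original walk.*

The readings of $c_L$ form the set called $B$ in [1]. Its elements rotate the blocks and put them in some order $\tau$. The two conditions imposed there say that the blocks, in this order, have non-increasing slopes and are low.

## 2. Previous proofs and what is new

**Without ties.** Suppose that no two sets of increments have the same mean. Then every permutation has exactly one reading, and the theorem amounts to the Bohnenblust–Spitzer bijection between permutations and orderings [11]; see also Brunk [5] and Steele [12]. The laws of the number and lengths of the faces of the concave majorant go back to Sparre Andersen [10], Spitzer [11] and Goldie [6]. The "3214" transformation of [1, Section 8] gives another proof in this case. Its authors note that this method does not extend to ties.

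**With ties.** The only earlier proof of the full theorem that I know is the one in [1, Section 6], which builds on the count made there for the case without ties. It fixes an output and lists all compositions of $n$ that can produce it. It computes the probability of each as a product of four factors, using the Ewens sampling formula. It then evaluates the sum by two lemmas: a multiple-sum identity of Stirling type, and a reindexing that reduces to that identity. The survey [2] calls these details "a little laborious" and omits them.

Later work treats ties for related statements. These concern the length of the convex minorant [3], the law of the minorant as a function [7], and absorption probabilities of convex hulls [4]. They do not give the law of the whole path under the uniform rule above. Section 4 shows why the rule matters.

**What is new.** The contribution is the proof in Section 3. We cut the desired output into excursions and use the group $G$ that permutes excursions of equal slope. This group parametrizes both a set of possible inputs and the set of their outputs, and it makes those outputs equally likely. The whole calculation becomes
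$$\frac{|G|}{n!}\cdot\frac1{|G|}=\frac1{n!}.$$
The proof needs no formula for the law of $L$, no sum over compositions, no inverse map and no limiting argument. It does not treat the case without ties separately, and it uses no result from the papers cited.

**Borrowed ideas.** Conditioning on the increments and cutting a walk into excursions are both used in [1]. Turning pieces of a walk into cycles is the Bohnenblust–Spitzer idea. Treating the pieces as letters of a new alphabet is familiar from factorizations of free monoids [9; 8, Chapter 5], and erasing brackets is familiar from Foata's fundamental transformation [8, Chapter 10]. The fact that a vector has as many sorting orders as it has symmetries is used for a different identity in [4, Remark 2.3].

## 3. The proof

**Proposition.** *Fix any real weights on $[n]$. A random reading $W$ of a uniform permutation $\pi$ of $[n]$ is uniform on the $n!$ orderings of $[n]$.*

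**Proof.** Fix an ordering $w$. Since $w$ is arbitrary and the $n!$ probabilities sum to 1, it suffices to show that $\mathbb P(W=w)\ge 1/n!$.

*Step 1: make the excursions into letters.* The concave majorant of the walk of $w$ is the upper boundary of the convex hull of its graph, so its endpoints and corners are points of the walk. Cut $w$ at every integer time at which the walk touches the majorant, and call the pieces *excursions*. Between consecutive cuts the majorant is linear and the walk is strictly below it. Hence the excursions appear in $w$ in order of non-increasing slope, and:

> $(*)$ In an excursion of slope $s$, every nonempty proper prefix has slope less than $s$, and therefore every nonempty proper suffix has slope greater than $s$.

Regard the set $E$ of excursions as a new alphabet, in which the weight of an excursion is its slope. Let $G$ be the group of weight-preserving permutations of $E$.

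For $g\in G$, spelling out the excursions in the cycles of $g$ gives the cycles of a permutation $\hat g$ of $[n]$. The map $g\mapsto\hat g$ is injective, because $\hat g$ sends the last letter of each $e\in E$ to the first letter of $g(e)$. So the event
$$A=\{\pi=\hat g\text{ for some }g\in G\}$$
has probability $|G|/n!$, and given $A$, this $g$ is uniform on $G$.

*Step 2: spelling out is a bijection from the readings of $g$ to the readings of $\hat g$.* A cycle of $g$ consists of excursions with a common slope $s$, so it is low wherever it is started. The corresponding cycle of $\hat g$ also has slope $s$. We apply $(*)$ to this cycle of $\hat g$.

* Started at the beginning of an excursion, it is low, since each prefix consists of whole excursions followed by a prefix of an excursion.
* Started anywhere else, it is not low, since it begins with a nonempty proper suffix of an excursion.

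Thus $g$ and $\hat g$ have the same allowed starting points and the same allowed orders of cycles. Different orderings of $E$ spell different words, so the claim follows.

*Step 3: symmetry.* By Steps 1 and 2, given $A$, the word $W$ is spelled by a random reading $V$ of a uniform element $g$ of $G$.

Call an ordering of $E$ *sorted* if its weights are non-increasing. The reading $V$ is always sorted. The group $G$ acts on sorted orderings by renaming letters, and exactly one element of $G$ carries a given sorted ordering to another given one. In particular, there are $|G|$ sorted orderings.

Renaming by $h\in G$ carries the readings of $g$ bijectively to those of $hgh^{-1}$, which is again uniform on $G$. So renaming preserves the law of $V$, and all sorted orderings are equally likely. One of them spells $w$. Therefore
$$\mathbb P(W=w)\ \ge\ \mathbb P(A)\,\mathbb P(W=w\mid A)=\frac{|G|}{n!}\cdot\frac1{|G|}=\frac1{n!}.\qquad\blacksquare$$

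**Proof of the Theorem.** Let $\alpha$ be a uniform permutation of $[n]$, independent of $(X,L)$, and put $Y_i=X_{\alpha(i)}$. By exchangeability, $(Y,L)\overset d=(X,L)$. So we may take $\rho$, given $(X,L,\alpha)$, to be a random reading of $c_L$ for the weights $Y$, and prove that $(Y_{\rho_i})_{i\le n}\overset d=X$.

Rename each letter $i$ as $\alpha(i)$. This turns $\rho$ into a random reading $W=\alpha(\rho_1)\cdots\alpha(\rho_n)$ of $\pi=\alpha c_L\alpha^{-1}$ for the weights $X$.

The permutation $\pi$ is independent of $X$. It is uniform, because its cycle type $L$ has the correct law and, given $L$, it is uniform on its conjugacy class. By the Proposition, $W$ is uniform given $X$, and so is independent of $X$. Exchangeability now gives
$$(Y_{\rho_1},\dots,Y_{\rho_n})=(X_{W_1},\dots,X_{W_n})\overset d=(X_1,\dots,X_n).\qquad\blacksquare$$

## 4. An example, and the role of the tie-breaking rule

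Nothing in this section is needed for the proof.

**Example.** Give the letters $1,2,3$ the weights $-1,1,0$, and take $w=123$. The excursions are $12$ and $3$, both of slope 0, so $|G|=2$. The permutations $\hat g$ are $(1\,2)(3)$ and $(1\,2\,3)$. Each has exactly the readings $123$ and $312$. The calculation in Step 3 is $\frac26\cdot\frac12=\frac16$.

**Ties cannot be broken arbitrarily.** An aside in the introduction of [1] suggests that blocks of equal slope could instead be kept in their order of appearance. This fails when the blocks are laid out by non-increasing length, as in the theorem, because the longer block then always comes first.

To see this, let $X$ be a uniform ordering of $(-1,1,0)$ and use the notation of the example. Under the modified rule, $(1\,2)(3)$ is always read as $123$, while $(1\,2\,3)$ is read as $123$ half the time. The increments $(-1,1,0)$ then appear with probability at least $\frac16+\frac1{12}>\frac16$. The theorem itself is unaffected.

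**Gaussian smoothing gives a different rule.** One might try to deduce the theorem from the case without ties by adding small i.i.d. Gaussian noise to the increments. However, among three tied blocks of lengths $2,1,1$, the noise puts the long block in the middle with probability
$$\frac12-\frac1\pi\arcsin\frac13\approx0.392,$$
by the orthant probability computed in [1, Section 3]. The rule in the theorem does so with probability $\frac13$. Letting the noise vanish therefore gives a statement about a different transformation.
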